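# Exact Operators for Singular Knots in Covariant Chern-Simons Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, to all orders in the covariant gauge, gauge-invariant operators whose expectation values are the Vassiliev extensions of the Chern-Simons knot invariants to singular knots. The insertion at a double point depends on the angle between the branches. It agrees with the operator of Labastida and Pérez in the two lowest orders, and we compute the first correction, which contains dilogarithms. We show that no angle-independent correction can replace it. We also prove that Wilson loops with intersections of any multiplicity become topological after a finite local renormalization.

## 1. Introduction

The expectation values of Wilson loops in Chern-Simons gauge theory [1] are knot invariants, and their perturbative coefficients are Vassiliev invariants. In the covariant (Landau) gauge this expansion was first studied in [2,3]. For embedded links it is now defined to all orders, as a series of convergent integrals over configuration spaces [4–9].

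Vassiliev's theory extends a knot invariant $\psi$ to singular knots by assigning to a double point the difference $\psi_+-\psi_-$ of its two resolutions. Labastida and Pérez [10] asked which operator has this difference as its expectation value. A formal integration by parts led them to insert

$$2x\,\Omega,\qquad \Omega=T^a\otimes T^a,\qquad x=\frac{2\pi i}{k}, \tag{1.1}$$

at each double point, with one generator on each branch. They studied the result in the light-cone gauge. They left open its structure in covariant gauges, and also whether Wilson loops with intersections can be defined consistently. We settle both questions to all orders of perturbation theory on $\mathbf R^3$.

The closest earlier work is the following. Brügmann [11] and Gambini and Pullin [12] obtained finite skein relations by exponentiating the variational formula. Their arguments are formal, and in [12] the remaining ambiguities are fixed by the Mandelstam identities. In the tangle calculus of the Kontsevich integral a crossing is $e^{\pm x\Omega}$, so a double point is $2\sinh x\Omega$ [13]. That integral has also been extended to trivalent graphs [14]. In the covariant gauge, second-order integrals for nearly planar knots were evaluated in [3,15], and Poirier [7] treated the limit of nearly vertical tangles. Crossing lines have been studied in a slab whose boundary conditions break the gauge symmetry [16]. None of these works determines the covariant expectation value of a loop that passes through itself, to all orders and at a finite angle.

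Our main result is that the exact insertion at a double point of angle $\theta\in(0,\pi)$ is

$$\mathcal W(\theta)=M(\theta)\,\big(2\sinh \tilde x\Omega\big),\qquad M(\theta)={\rm P}\exp\int_0^\theta B(\theta')\,d\theta' . \tag{1.2}$$

Here $B=O(x^2)$ is a matrix acting on the invariant tensors at the double point. It is given by convergent Feynman integrals on two intersecting straight lines. The series $\tilde x=x+O(x^5)$ is the redefinition of the coupling by the Bott-Taubes anomaly, already present for embedded knots. The first terms of (1.2) are

$$\mathcal W(\theta)=2x\,\Omega+x^3\left[\frac{\Omega^3}{3}-\frac{\kappa\theta}{\pi}\,\Omega^2+\frac{2\Lambda(\theta)}{\pi^2}\,H+\frac{\kappa^2q(\theta)}{\pi^2}\,\Omega\right]+O(x^5). \tag{1.3}$$

The constant $\kappa$ is minus one half of the adjoint Casimir, so $\kappa=-N/2$ for $SU(N)$. Writing $T_1^a=T^a\otimes1$ and $z=\sin^2(\theta/2)$, the other quantities are

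$$H=[T_1^a,\Omega][T_1^a,\Omega],\qquad \Lambda={\rm Li}_2(z)+\tfrac12\log z\,\log(1-z),\qquad q=\tfrac12\theta^2-{\rm Li}_2(z). \tag{1.4}$$

As an example, consider a knot with one double point, reached at the parameter values $s_1<t_1$. Write $\mathcal W(\theta)=\sum_i X_i\otimes Y_i$ and let $U$ denote a Wilson line. Up to the usual framing factor, $\psi_+-\psi_-$ is the expectation value of

$$\sum_i{\rm Tr}\big[X_i\,U(s_1,t_1)\,Y_i\,U(t_1,s_1)\big].$$

Keeping only the first term of (1.3) gives the operator of [10].

The matrix $M$ is a finite counterpart of the mixing of intersecting loops under renormalization in Yang-Mills theory [17]. Our methods extend those of [4,7,18,19] to graphs with junctions.

Section 2 derives (1.2), and sect. 3 computes the correction (1.3). Section 4 contains some immediate applications. In sect. 5 we define topological Wilson loops with multiple points of any order, and sect. 6 contains our conclusions.

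## 2. Operators for singular knots

The gauge algebra $\mathfrak g$ is simple. Its generators are orthonormal for the invariant form and satisfy $[T^a,T^b]=f^{abc}T^c$, so that $f^{abc}T^bT^c=\kappa T^a$. The knot carries an irreducible representation $V$, in which $T^aT^a=C$. Operators are written from left to right in the order of the knot parameter. All series are formal in $x$, and $k$ includes its usual shift.

### 2.1 The covariant series

A *Wilson graph* $\mathcal G$ is a finite graph embedded in $\mathbf R^3$. Its arcs are smooth up to their ends, and the arcs leaving a junction have distinct unit tangents. Each oriented arc carries an irreducible representation, and each junction carries an invariant tensor. We denote these tensors collectively by $O$.

A Feynman diagram $\Gamma$ has cubic vertices and univalent vertices, called legs, which lie on the arcs. It has no tadpoles, and each of its components has a leg. Its degree $|\Gamma|$ is half its number of vertices.

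Let $\omega$ be the area form of $S^2$ with total mass one. Each propagator pulls back $\omega$ by its direction, and $\omega_\Gamma$ is the product of these forms. With the standard orientations [7,9], the covariant expectation value is

$$Z(\mathcal G;O)=\sum_\Gamma\frac{(2x)^{|\Gamma|}}{|{\rm Aut}\,\Gamma|}\;c_\Gamma(O)\int_{{\rm Conf}(\Gamma)}\omega_\Gamma , \tag{2.1}$$

where $c_\Gamma$ is the group factor and ${\rm Conf}(\Gamma)$ is the space of positions of the vertices. A reflection of space multiplies an integral of degree $j$ by $(-1)^j$.

For a set $S$ of vertices, let $d(S)$ be three times its number of cubic vertices plus its number of legs. Let $\nu(S)$ be the number of propagators leaving $S$. Counting half-edges shows that

$$\text{the propagators inside } S\text{ give a form of degree } d(S)-\nu(S). \tag{2.2}$$

We use two known results.

**(A)** [4–7,9] In a family of curves, consider the boundary faces on which vertices collapse at a smooth point of an arc, collapse away from the curve, or escape to infinity. They cancel in (2.1), except for those on which a whole component of $\Gamma$ collapses onto an arc $e$. These contribute $\alpha_ew_eZ$ to $dZ$. Here $\alpha_e$ is a scalar, the anomaly, and the one-form $w_e$ is twice the $\omega$-area swept by the unit tangents of $e$. The cancellations are local at the collapsing vertices. For a smooth knot, $w=d\,{\rm Wr}$, where ${\rm Wr}$ is the Gauss self-linking integral. The invariant of a knot with framing number ${\rm fr}$ is therefore

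$$\psi(K)=e^{\alpha({\rm fr}-{\rm Wr}K)}Z(K).$$

**(B)** [7,8] Take two vertical lines through the points $0$ and $\zeta$ of the horizontal plane $\mathbf C$. Integrating the connected diagrams modulo vertical translations defines a flat connection in $\zeta$. Its holonomy along a half turn is $e^{\pm\tilde x\Omega}$, and $\alpha=\tilde xC$. The odd series $\tilde x=x+O(x^5)$ depends only on $\mathfrak g$.

Statement (B) combines three facts: Poirier's formula for the half turn in terms of the anomaly, the vanishing of the anomaly in even degrees and in degree three [7], and Lescop's theorem that the anomaly has two legs [8]. It is conjectured that $\tilde x=x$. We do not need this.

### 2.2 Finiteness

We take the closure of ${\rm Conf}(\Gamma)$ in the compactification of [18], with the junctions and the point at infinity as extra marked points. A boundary point is a nested family of clusters. Each cluster has a scale and a *screen*, which shows its points modulo translations and dilations. The directions of the propagators are smooth functions of these data.

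Two points with parameters $r,r'$ on different arcs leaving a junction $p$ are at distance at least ${\rm const}\cdot(r+r')$, because the tangents are distinct. Hence a cluster with legs on two different branches contains $p$.

In the screen of a cluster containing $p$, at scale $\rho$, an arc $\gamma$ appears as the curve

$$r\mapsto\rho^{-1}\big(\gamma(\rho r)-p\big).$$

This curve is smooth in $\rho$ down to $\rho=0$, where it is a half-line. In every other screen at most one branch is visible, as in [4].

We can therefore replace the three coordinates of each leg by its rescaled parameter. The standard charts then become charts of a compact manifold with corners, on which $\omega_\Gamma$ is smooth. Thus every integral in (2.1) converges absolutely and is smooth in families. No regularization is needed at the junctions.

### 2.3 Variation under a deformation

Consider a smooth family of Wilson graphs. Since $\omega_\Gamma$ is closed, Stokes' theorem expresses $dZ$ as a sum over the faces of codimension one. The only faces not covered by (A) are those on which a set $S$ collapses onto a junction $p$.

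The screen of such a face shows $S$ on the tangent cone at $p$, modulo dilations, and has dimension $d(S)-1$. A propagator leaving $S$ ends at $p$ in the limit, so it does not depend on the screen. By (2.2), the integral over the screen is a form of degree $1-\nu(S)$ in the parameters of the family. It vanishes for $\nu(S)\ge2$.

If $\nu(S)=1$, let $y\in S$ be the end of the propagator leaving $S$. There are three cases.

- The vertex $y$ is cubic, with neighbours $y_1,y_2$ in $S$. Kontsevich's involution $y\mapsto y_1+y_2-y$ [19] preserves the integrand and reverses the orientation, so the integral vanishes.
- The vertex $y$ is a leg and $S\neq\{y\}$. The integrand on the screen does not depend on the position of $y$, so the integral vanishes.
- The set $S$ is the single leg $y$. The face inserts a generator on one of the arcs at $p$, with a sign given by the orientation of that arc. The sum over the arcs vanishes because the tensor at $p$ is invariant.

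If $\nu(S)=0$, then $S$ is a union of components and the integral factorizes. The inner factors add up to the one-form

$$A=\sum_{\Gamma\ne\emptyset}\frac{(2x)^{|\Gamma|}}{|{\rm Aut}\,\Gamma|}\;c_\Gamma\int_{{\rm Conf}(\Gamma;\,{\rm cone})/\mathbf R_+}\omega_\Gamma . \tag{2.3}$$

It depends only on the tangent directions at $p$, and it acts on the tensor at $p$. Only connected diagrams contribute to it, since different components can be dilated independently. We have obtained

$$dZ(\mathcal G;O)=\sum_e\alpha_ew_e\,Z(\mathcal G;O)+\sum_pZ(\mathcal G;A_pO). \tag{2.4}$$

### 2.4 Multiple points

Let $K$ be an immersed knot whose singularities are finitely many multiple points with pairwise distinct tangent lines. The tangent directions at an $m$-fold point belong to

$$D_m=\{(u_1,\dots,u_m)\in(S^2)^m:\ u_i\neq\pm u_j\text{ for }i\ne j\}.$$

The tensor at that point is an invariant operator on $V^{\otimes m}$. The identity gives the ordinary Wilson loop.

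Applied to a single propagator, the preceding analysis gives $d\,{\rm Wr}=\sum_ew_e$ plus junction terms. Each junction term is the area swept by the directions from one line of the cone to another. These directions fill a great circle, and a moving great circle sweeps no signed area. The junction terms therefore vanish. Setting

$$\langle O\rangle_K=e^{\alpha({\rm fr}-{\rm Wr}K)}Z(K;O),$$

we find

$$d\langle O\rangle_K=\sum_p\langle A_pO\rangle_K . \tag{2.5}$$

The connection $A$ is flat on $D_m$. To see this, apply Stokes' theorem to (2.3). The faces on which a proper subset collapses to the origin are treated as in sect. 2.3, and they leave $A\wedge A$.

By (A), the only other faces are those on which a component collapses onto a half-line. If the diagram has further components, the integrand does not depend on the point of collapse, and the face vanishes. Otherwise the face gives $\pm2\alpha\,u_i^*\omega$, with opposite signs on the two halves of the line $i$. Hence

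$$dA+A\wedge A=0. \tag{2.6}$$

The form $A$ is invariant under rotations. On an orbit of $SO(3)$, (2.6) says that $A(\xi)$, for $\xi\in\mathfrak{so}(3)$, takes brackets to commutators up to sign. Now $A=O(x)$, and $\mathfrak{so}(3)$ is spanned by brackets. Induction on the order in $x$ gives $A(\xi)=0$.

For a double point only the angle remains, and we can write

$$A=-B(\theta)\,d\theta. \tag{2.7}$$

The angle can be varied within a fixed plane. Reflection in that plane shows that $B$ is even in $x$, so $B=O(x^2)$.

The coefficients of $B$ are absolutely integrable on $(0,\pi)$. Indeed, for a diagram with $E$ propagators, the configurations on all these cones modulo dilations form a semialgebraic set of dimension $2E$. The direction map to $(S^2)^E$ is semialgebraic, so the number of preimages of a regular value is bounded. Thus $\int|\omega_\Gamma|<\infty$. It follows that the equation $M'=BM$, with $M(0)=1$, has a unique solution, which is continuous on $[0,\pi]$.

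### 2.5 Resolving a multiple point

Let $\ell$ consist of $m$ pairwise skew lines $b_j+\mathbf Ru_j$. Let $R(\ell)$ be the series (2.1) for these open lines, an invariant operator on $V^{\otimes m}$. In $S^3$ the lines form a Wilson graph with one junction, at infinity. The argument of sect. 2.2 shows that $R(\ell)$ is finite.

When $\ell$ varies, the terms $w_e$ vanish because the lines are straight. On a face where a set $S$ escapes to infinity, $S$ sees the cone. The propagators leaving $S$ do not depend on the vertices that stay behind. By (2.2), the integral over those vertices vanishes unless $\nu(S)=0$. The surviving faces give (2.3), with the radial direction reversed. Therefore

$$dR+AR=0. \tag{2.8}$$

Now let $p$ be an $m$-fold point of $K$ with tangents $u_j$. Let $K_\epsilon$ be obtained by translating the branch $j$ by $\epsilon b_j$ near $p$. We claim that

$$\lim_{\epsilon\to0^+}Z(K_\epsilon;\dots)=Z(K;R(\ell),\dots), \tag{2.9}$$

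where the dots stand for the tensors at the other junctions.

To prove this, compactify the family $0<\epsilon\le\epsilon_0$, marking the points $p+\epsilon b_j$. For $i\neq j$ the vectors $u_i$, $u_j$ and $b_i-b_j$ are independent. Points on different branches are therefore at distance at least ${\rm const}\cdot(|r|+|r'|+\epsilon)$, and the charts of sect. 2.2 again exist.

Apply Stokes' theorem to the part of this space over $[0,\epsilon]$. The lateral faces carry smooth forms and shrink to measure zero with $\epsilon$. The limit of each integral is thus its integral over the faces at $\epsilon=0$.

On such a face a set $S$, possibly empty, collapses together with all the marked points. These points fix the scale of the screen. The screen is therefore the configuration space of $S$ on $\ell$, of dimension $d(S)$. By (2.2) only $\nu(S)=0$ contributes. The integral is then the product of an integral on $\ell$ and an integral on $K$, and summing over diagrams gives (2.9).

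Two skew lines are determined, up to rigid motions and dilations, by their angle and their crossing sign. We write $R_\pm(\theta)$ for the corresponding operators. A single propagator between the lines has integral $\pm\frac12$, so $R_\pm=1\pm x\Omega+O(x^2)$. The first order of (2.9) then gives ${\rm Wr}\,K_\epsilon\to{\rm Wr}\,K\pm1$.

Suppose that $K$ has $n$ double points. Its resolution $K_\sigma$ with signs $\sigma_i$ inherits the framing ${\rm fr}+\sum\sigma_i$. Applying (2.9) at one point after another, we obtain

$$\psi(K_\sigma)=\big\langle R_{\sigma_1}(\theta_1),\dots,R_{\sigma_n}(\theta_n)\big\rangle_K . \tag{2.10}$$

### 2.6 The limit of small angle

By (2.7) and (2.8), $R_\pm'=BR_\pm$. It remains to find the initial value. We show that

$$\lim_{\theta\to0}R_\pm(\theta)=e^{\pm\tilde x\Omega}. \tag{2.11}$$

The dimension count below is of the kind used in [7].

Call a diagram on two lines *admissible* if every set $S$ of two or more vertices satisfies the following conditions:

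- $\nu(S)\ge4$ if $S$ has no legs;
- $\nu(S)\geq2$ if $S$ has legs and they all lie on one line.

If a condition fails, the integrand vanishes. Indeed, the directions inside $S$ are unchanged by a group of translations and dilations, of dimension four in the first case and two in the second. They then depend on fewer parameters than the degree (2.2). In an admissible diagram every component has legs on both lines.

Let $\Gamma$ be connected and admissible, with $E$ propagators, and allow its legs to lie in any order. Use coordinates $(z,h)\in\mathbf C\times\mathbf R$, with the first line at $z=0$. Prescribing the slope $\xi_e\in\mathbf C$ of each propagator $e=(v,v')$ imposes

$$z_v-z_{v'}=\xi_e(h_v-h_{v'}).$$

Let $Y\in\mathbf R^{2E}$ collect all the heights and the horizontal positions of the cubic vertices. The equations form a square real linear system

$$DY=\sum_vF_vz_v ,$$

where $v$ runs over the legs on the second line, and $D$ and $F_v$ depend on $\xi$. Put $F=\sum_v F_v$.

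First take the second line vertical, at $z=\zeta$, so that the system is $DY=F\zeta$. Solutions may have coinciding vertices. For almost every $\xi$ the following statements hold.

1. If $\zeta=0$, every solution has all its vertices at one point.
2. For any given $\zeta\ne0$ there is no solution.
3. If $\zeta\in\mathbf R\pm i$, every solution has distinct vertices.

To prove them, consider solutions which occupy more than one point and have a given pattern of coincidences. Suppose that $j_1$ of the points contain a leg, that $j_3$ do not, and that $E'$ propagators have non-zero length. Connectedness and admissibility give

$$2E'\ge j_1+3j_3 .$$

The inequality is strict if $\zeta\neq0$ and some vertices coincide.

Modulo vertical translations, these configurations depend on $j_1+3j_3-1$ parameters when $\zeta$ is fixed. They depend on $j_1+3j_3$ parameters when $\zeta$ runs along a line. In each of the three situations to be excluded, this number is less than $2E'$. The slopes of those $E'$ propagators then lie in a set of measure zero, which proves the three statements.

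By statement 1, $\ker D$ is spanned by the vertical translation. By statement 2 with $\zeta=1$, the system

$$DY=F(\tau\pm i)$$

has exactly one solution $(\tau,Y)$ with $\tau$ real and one chosen vertex at height zero.

Now take the skew line $z=\lambda h\pm i$, with $\lambda=\tan\theta$, and write $h_v=\tau/\lambda+h_v'$. The system becomes

$$DY'=F(\tau\pm i)+\lambda\sum_vF_vh'_v .$$

For small $\lambda$ it has a unique solution, which tends to the one just found. By statement 3 the limit has distinct vertices. The direction map is regular there, because the linear system is non-degenerate. Hence the orientations of the propagators, the order of the legs and the sign of the Jacobian are eventually those of the limit.

For a disconnected diagram, the components have independent slopes. By statement 2, the distribution of each $\tau$ has no atoms, so the values of $\tau$ are almost surely distinct. As $\lambda\to0$ the components separate in height, and their group factors multiply in the order of $\tau$.

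Each term of $R_\pm$ is the integral over $(S^2)^E$ of the signed group factor of the preimage. A regular value has at most one preimage, since the equations are linear. Dominated convergence therefore applies. The limit is the ordered exponential of the connection in (B) along the path $\zeta=\tau\pm i$, $\tau\in\mathbf R$. This path is a half turn, which proves (2.11).

We now have $R_\pm(\theta)=M(\theta)e^{\pm\tilde x\Omega}$. Taking the alternating sum of (2.10) gives the result of this section.

**Theorem 1.** *Let $K$ be a framed singular knot with $n$ transversal double points, of angles $\theta_1,\dots,\theta_n$. Its covariant expectation value is finite at every order for arbitrary invariant insertions. With $\mathcal W$ given by (1.2), and to all orders in $x$,*

$$\sum_\sigma\sigma_1\cdots\sigma_n\,\psi(K_\sigma)=\big\langle\mathcal W(\theta_1),\dots,\mathcal W(\theta_n)\big\rangle_K . \tag{2.12}$$

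The operator is gauge invariant, because each $\mathcal W(\theta_i)$ is an invariant tensor placed at a single point of space.

## 3. The first correction

In this section we compute $B$ at order $x^2$ and derive (1.3). For an invariant operator $O$ on $V\otimes V$, define

$$\mathsf sO=\Omega O=O\Omega,\qquad \mathsf tO=T_1^aOT_2^a=T_2^aOT_1^a .$$

The alternative forms agree because $O$ commutes with $T_1^a+T_2^a$. Using them, one finds

$$[\mathsf s,\mathsf t]O=f^{abc}T_1^aT_2^bOT_2^c=f^{abc}T_2^bOT_1^aT_2^c . \tag{3.1}$$

In particular,

$$\mathsf s1=\mathsf t1=\Omega,\qquad \mathsf t\Omega=\Omega^2-\kappa\Omega,\qquad[\mathsf s,\mathsf t]\Omega=\kappa\Omega^2-H. \tag{3.2}$$

The last identity follows by moving $T_2^c$ to the left of $\Omega$ in the first form of (3.1).

The only connected diagram of degree two with a non-zero integrand has one cubic vertex $y$ and three legs. We keep $u_1$ fixed, rotate $u_2$ in a plane, and remove the dilations by setting $|y|=1$.

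Let $(\delta,\varphi)$ be the polar coordinates of $y$ about $u_2$, with $\varphi$ measured from the plane of the two lines. Let $(\delta_1,\varphi_1)$ be its polar coordinates about $u_1$. Then

$$\cos\delta_1=\cos\theta\cos\delta+\sin\theta\sin\delta\cos\varphi,\qquad \frac{\partial\varphi_1}{\partial\delta}=\pm\frac{\sin\theta\sin\varphi}{\sin^2\delta_1},$$

with a constant sign.

A leg on the second line sees $y$ at azimuth $\varphi$ and at a polar angle $\eta$. This angle increases from $0$ to $\pi$ along the line and equals $\delta$ at the junction. The part of its propagator that contains $d\eta$ is

$$\frac1{4\pi}\,d\eta\wedge(\sin\eta\,d\varphi\pm\cos\eta\sin\varphi\,d\theta).$$

A leg on the first line gives $(4\pi)^{-1}\sin\eta_1\,d\eta_1\wedge d\varphi_1$.

The product vanishes if two legs lie on the first line, or if all three lie on the second. We are left with one leg on the first line and two on the second, at $\eta<\eta'$. Up to a sign which does not depend on the positions of the legs, the integrand is

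$$\frac{\sin(\eta'-\eta)\,\sin\eta_1}{(4\pi)^3}\;\frac{\sin\theta\,\sin^2\varphi}{\sin^2\delta_1}\;d\eta\,d\eta'\,d\eta_1\,d\delta\,d\varphi\,d\theta .$$

The integral over $\eta$ and $\eta'$ gives $\pi-\delta-\sin\delta$ if both legs come after the junction. It gives $\delta-\sin\delta$ if both come before, and $2\sin\delta$ if there is one on each side.

If the leg on the first line comes after the junction, the integral over $\eta_1$ gives $1+\cos\delta_1$. The integral over $\varphi$ is then

$$\int_0^{2\pi}\frac{\sin\theta\,\sin^2\varphi}{1-\cos\delta_1}\,d\varphi=\begin{cases}\dfrac{2\pi\cot(\theta/2)}{1+\cos\delta},&\delta<\theta,\\[3mm] \dfrac{2\pi\tan(\theta/2)}{1-\cos\delta},&\delta>\theta.\end{cases}$$

Moving that leg before the junction replaces $\theta$ by $\pi-\theta$.

The integrals over $\delta$ are elementary. The quotients of $\pi-\delta-\sin\delta$ by $1+\cos\delta$ and by $1-\cos\delta$ have the respective primitives

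$$(\pi-\delta)\tan\frac\delta2,\qquad -(\pi-\delta)\cot\frac\delta2-4\log\sin\frac\delta2 .$$

To state the results, put

$$g(\theta)=\pi-\theta+2\tan\frac\theta2\,\log\sin\frac\theta2 .$$

Differentiating (1.4) gives

$$\Lambda'=-\tan\frac\theta2\,\log\sin\frac\theta2-\cot\frac\theta2\,\log\cos\frac\theta2,\qquad q'(\theta)=g(\pi-\theta),$$

and hence

$$g(\theta)+g(\pi-\theta)+2\Lambda'(\theta)=\pi. \tag{3.3}$$

The six contributions are listed below.

| Legs on line 2 | Leg on line 1 | Group factor | $16\pi^2\times$ integral |
|---|---|---|---|
| both after | after | $\kappa\,\mathsf s$ | $g(\theta)$ |
| both before | before | $\kappa\,\mathsf s$ | $g(\theta)$ |
| both after | before | $\kappa\,\mathsf t$ | $g(\pi-\theta)$ |
| both before | after | $\kappa\,\mathsf t$ | $g(\pi-\theta)$ |
| one on each side | after | $[\mathsf s,\mathsf t]$ | $2\Lambda'(\theta)$ |
| one on each side | before | $[\mathsf s,\mathsf t]$ | $2\Lambda'(\theta)$ |

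Their sum is

$$B=\chi\,\frac{x^2}{2\pi^2}\Big(\kappa g(\theta)\,\mathsf s+\kappa g(\pi-\theta)\,\mathsf t+2\Lambda'(\theta)\,[\mathsf s,\mathsf t]\Big)+O(x^4), \tag{3.4}$$

where $\chi=\pm1$ is the overall sign.

We fix $\chi$ by computing $R_\pm$ at second order. The only admissible diagrams consist of two propagators joining the lines, and their integrands have constant sign. The coefficient of $x^2$ is therefore

$$\tfrac12\big[(1-\Pi)\,\Omega^2+\Pi\,\mathsf t\Omega\big]=\tfrac12\Omega^2-\tfrac12\kappa\Pi\,\Omega .$$

Here $\Pi(\theta)\geq0$ is the probability that the two propagators meet the lines in opposite orders. By (2.11), $\Pi(0)=0$.

On the other hand, (3.2)–(3.4) give $B1=\chi x^2\kappa\Omega/2\pi+O(x^4)$. The equation $R'_\pm=BR_\pm$ then gives $\Pi'=-\chi/\pi$. Positivity forces $\chi=-1$ and $\Pi=\theta/\pi$.

This also checks the normalization. The ends of one propagator are distributed with a density proportional to $(1+r^2+r'^2-2rr'\cos\theta)^{-3/2}$. For an elliptical distribution of correlation $\cos\theta$, the classical probability of a discordant pair is indeed $\theta/\pi$.

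Integrating (3.4) with the help of (3.3), we obtain

$$M(\theta)=1-\frac{x^2}{2\pi^2}\Big(\kappa(\pi\theta-2\Lambda-q)\,\mathsf s+\kappa q\,\mathsf t+2\Lambda\,[\mathsf s,\mathsf t]\Big)+O(x^4).$$

We apply this to $2\sinh\tilde x\Omega=2x\Omega+\frac13x^3\Omega^3+O(x^5)$ and use (3.2). The result is (1.3).

There is an independent check at the other end of the interval. Reversing the second line exchanges $\theta$ with $\pi-\theta$, reverses the crossing sign, and turns $\Omega^j$ into $(-\mathsf t)^j1$. Thus (2.11) implies

$$\lim_{\theta\to\pi}R_\pm(\theta)=e^{\pm\tilde x\mathsf t}\,1. \tag{3.5}$$

Since $\Lambda(\pi)=\pi^2/6$ and $q(\pi)=\pi^2/3$, the bracket in (1.3) tends to

$$\tfrac13\big(\Omega^3-3\kappa\Omega^2+H+\kappa^2\Omega\big).$$

By (3.2) this equals $\frac13\mathsf t^31$, as (3.5) requires.

## 4. Immediate applications

### 4.1 Range of validity of the operator (1.1)

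The series (1.3) has no term in $x^2$. For a knot with $n$ double points, the operator of [10] therefore gives the correct invariants at orders $x^n$ and $x^{n+1}$. These are the top two rows of the actuality table, which were computed in [10].

The agreement stops there. Let $K$ have one double point, and let $V$ be non-trivial. At lowest order, an insertion $X\otimes Y$ gives ${\rm Tr}(XY)$. Divided by $\dim V$, the standard group factors for $\Omega$, $\Omega^2$, $\Omega^3$ and $H$ are

$$C,\qquad C(C+\kappa),\qquad C(C+\kappa)(C+2\kappa),\qquad 0 .$$

Theorem 1 and (1.3) give

$$\psi_+-\psi_--\langle2x\Omega\rangle_K=x^3\,C\dim V\left[\frac{(C+\kappa)(C+2\kappa)}3-\frac{\kappa(C+\kappa)\,\theta}{\pi}+\frac{\kappa^2q(\theta)}{\pi^2}\right]+O(x^4). \tag{4.1}$$

The function $q$ is not affine, so the bracket depends on $\theta$. Hence $\langle2x\Omega\rangle_K$ is not a topological invariant in the covariant gauge, for any such knot.

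Constant corrections cannot repair this. Let $O=2x\Omega+O(x^2)$ be independent of the angle. By (2.5) and (2.7),

$$\frac{d}{d\theta}\langle O\rangle_K=-\langle BO\rangle_K .$$

Since $B=O(x^2)$, the term in $x^3$ is the same as for $2x\Omega$, and by (4.1) it does not vanish identically. In particular, the insertion $2\sinh x\Omega$ of the Kontsevich integral also fails in this gauge.

### 4.2 Invariants for arbitrary insertions

Let $O_1,\dots,O_n$ be any constant invariant operators. By (2.5), (2.7) and $M'=BM$, the quantity

$$\big\langle M(\theta_1)O_1,\dots,M(\theta_n)O_n\big\rangle_K$$

is unchanged by every deformation through knots with transversal double points. The matrix $M$ thus removes the metric dependence of all insertions at once. For the renormalized insertions a crossing is exactly $e^{\pm\tilde x\Omega}$. This gives a precise meaning, in the covariant gauge, to the idea of exponentiation in [11,12].

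### 4.3 The fundamental representation of $SU(N)$

In this case we can evaluate the unrenormalized self-intersecting Wilson loop to all orders at both ends of the interval. The eigenvalues of $\Omega$ are $-\frac1{2N}\pm\frac12$. Those of $\mathsf t$ are $\mu\pm\frac N4$, where $\mu=(N^2-2)/4N$.

The identity is therefore a linear combination of the two limits in (2.11), and also of the two limits in (3.5). By sect. 4.2, the functional $\langle\,\cdot\,\rangle_K$ stays bounded at each order as $\theta$ tends to either end. Using (2.10) for a knot with one double point, we obtain

$$\lim_{\theta\to0}\langle1\rangle_K=\frac{e^{\tilde x/2N}\psi_++e^{-\tilde x/2N}\psi_-}{2\cosh(\tilde x/2)},\qquad \lim_{\theta\to\pi}\langle1\rangle_K=\frac{e^{-\mu\tilde x}\psi_++e^{\mu\tilde x}\psi_-}{2\cosh(N\tilde x/4)} .$$

The two limits differ at order $x^2$.

## 5. Wilson loops with multiple points

For $m\geq3$, a flat connection on $D_m$ need not have a single-valued flat section, so the argument of sect. 4.2 does not suffice. To make the Wilson loop topological we need a function $\mathcal J_m=1+O(x)$ on all of $D_m$ such that

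$$d\mathcal J_m+A\mathcal J_m=0. \tag{5.1}$$

The operators $R(\ell)$ solve this equation locally, but the lines of $\ell$ may be forced to meet as their directions vary. We avoid this by blowing up the multiple point.

Let $\widehat{\mathbf R}^3$ be the space of pairs $(y,l)$, where $l$ is a line through the origin and $y\in l$. Away from $y=0$ it is identified with $\mathbf R^3\setminus\{0\}$. Adding the point at infinity gives $\mathbf{RP}^3$, an orientable rational homology sphere. For every $u\in D_m$, the lines $\mathbf Ru_j$ lift to *disjoint* lines in $\widehat{\mathbf R}^3$, which depend smoothly on $u$.

We use the construction of perturbation theory in rational homology spheres given in [9]. There is a parallelization of $\widehat{\mathbf R}^3$ which is standard near infinity. There is also an antisymmetric propagator, a closed two-form on the compactified space of pairs of points. On the boundary it is the pullback of $\omega$ by the direction between the two points. This direction is measured with the parallelization when the points collide, and in $\mathbf R^3$ when one or both go to infinity.

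With this propagator, the cancellations in (A) at finite points hold unchanged [9]. The tangents that enter $w_e$ are read in the parallelization.

Let $\mathcal J^0(u)=1+O(x)$ be the series (2.1) for the $m$ lifted lines. It is finite by the argument of sect. 2.2, with the only junction at infinity. The faces at infinity involve only the boundary values of the propagator, so they are the same as in sect. 2.5. Hence

$$d\mathcal J^0+A\mathcal J^0=\alpha\sum_{j=1}^m u_j^*w\;\mathcal J^0 .$$

Here $w$ is the one-form on $S^2$ given by twice the area swept by the tangents of a single lifted line.

The tangent of the line with direction $u_j$ equals $u_j$ near both of its ends. Stokes' theorem along the line therefore gives $dw=0$. Since $S^2$ is simply connected, $w=d\phi$ for a function $\phi$, and

$$\mathcal J_m(u)=\exp\Big(-\alpha\sum_j\phi(u_j)\Big)\,\mathcal J^0(u)$$

solves (5.1). The construction is symmetric in the $m$ lines, so it does not depend on their numbering. Combining (5.1) with (2.5) gives the following result.

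**Theorem 2.** *Let $K$ be a framed immersed knot with finitely many multiple points, of arbitrary multiplicities, whose branches have pairwise distinct tangent lines. Insert $\mathcal J_m(u)=1+O(x)$ at each $m$-fold point with tangents $u$. The resulting covariant expectation value is finite at every order, and it is unchanged by every smooth deformation through such knots with the same multiple points.*

In particular, the invariant does not change when three tangents become coplanar. It is also independent of the continuous moduli of four or more tangent lines.

## 6. Conclusions

We have defined Wilson loops with intersections to all orders in the covariant gauge. They are finite, and their metric dependence, beyond the usual framing factor, is governed by a flat connection on the tangent directions. The holonomy of this connection gives the exact operator (1.2) for singular knots.

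The operator of Labastida and Pérez is its leading term. For $n$ double points that term suffices through order $x^{n+1}$, and the correction at the next order is given by (1.3). Blowing up the singular points gives topological Wilson loops for intersections of any multiplicity.

Some questions remain. Beyond order $x^2$ we know $B$ only as a series of convergent integrals, and it is natural to ask whether all its coefficients are polylogarithmic. We have not evaluated $\mathcal J_m$ in closed form or studied its dependence on the choices made in sect. 5. A surgery description of $\mathbf{RP}^3$ may lead to such a formula, and to a definition at finite level.

## References

[1] E. Witten, Commun. Math. Phys. 121 (1989) 351.

[2] E. Guadagnini, M. Martellini and M. Mintchev, Nucl. Phys. B330 (1990) 575.

[3] D. Bar-Natan, J. Knot Theory Ramif. 4 (1995) 503.

[4] R. Bott and C. Taubes, J. Math. Phys. 35 (1994) 5247.

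[5] D. Thurston, *Integral expressions for the Vassiliev knot invariants*, math/9901110.

[6] D. Altschuler and L. Freidel, Commun. Math. Phys. 187 (1997) 261.

[7] S. Poirier, *The configuration space integral for links in $\mathbf R^3$*, Algebr. Geom. Topol. 2 (2002) 1001; see also math/9902058, sect. 2, for the connection and the half turn.

[8] C. Lescop, *About the uniqueness of the Kontsevich integral*, J. Knot Theory Ramif. 11 (2002) 759, math/0004094.

[9] C. Lescop, *Invariants of links and 3-manifolds from graph configurations*, arXiv:2001.09929.

[10] J. M. F. Labastida and E. Pérez, *Gauge-invariant operators for singular knots in Chern-Simons gauge theory*, hep-th/9712139.

[11] B. Brügmann, *On a geometric derivation of Witten's identity for Chern-Simons theory*, hep-th/9401055.

[12] R. Gambini and J. Pullin, *Variational derivation of exact skein relations from Chern-Simons theories*, hep-th/9602165.

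[13] T. Q. T. Le and J. Murakami, Compositio Math. 102 (1996) 41.

[14] J. Murakami and T. Ohtsuki, Commun. Math. Phys. 188 (1997) 501; Z. Dancso, arXiv:0811.4615.

[15] X.-S. Lin and Z. Wang, J. Diff. Geom. 44 (1996) 74.

[16] N. H. Aamand, arXiv:1905.03263 and arXiv:2309.15833.

[17] R. A. Brandt, F. Neri and M. Sato, Phys. Rev. D24 (1981) 879.

[18] W. Fulton and R. MacPherson, Ann. of Math. 139 (1994) 183; S. Axelrod and I. M. Singer, J. Diff. Geom. 39 (1994) 173.

[19] M. Kontsevich, *Feynman diagrams and low-dimensional topology*, First European Congress of Mathematics, vol. II, Birkhäuser (1994) 97.
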